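\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ER}{\mathrm{ER}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title[Exceptional times via small witnesses]{Exceptional times of the critical
dynamical Erd\H{o}s--R\'enyi graph via small witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let every edge of a critical Erd\H{o}s--R\'enyi graph be resampled at rate $1$.
Roberts and \c{S}eng\"ul proved that the largest component seen in unit time has
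order $n^{2/3}\log^{1/3}n$, and the constant is now known to be $2/3^{1/3}$. We
give a short proof of this sharp result. A large component is certified by a tree
with only about $n^{1/3}$ edges, and Harris's inequality reduces the correlation
between two times to counting the ways in which two such trees can overlap.
Separately, we show that exceptional times exist at the threshold itself, which
corrects the boundary case of the original statement.
\end{abstract}

\maketitle

\section{Introduction and main result}

Write $\ER(n,p)$ for the random graph on $\{1,\dots,n\}$ whose edges are present
independently with probability $p$, and $|L_n|$ for the number of vertices in its
largest component. When $p=\mu/n$, this number is typically of order $\log n$ for
$\mu<1$ and of order $n$ for $\mu>1$. At the critical value $\mu=1$ it is of order
$n^{2/3}$; see \cite{Aldous}.

The dynamical graph $(G_t:t\in[0,1])$ starts from $\ER(n,1/n)$. Each pair of
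vertices carries an independent Poisson clock of rate $1$. When the clock rings,
the pair is declared afresh to be an edge with probability $1/n$ and a non-edge
otherwise. The process is stationary and reversible. Let $L_n(t)$ be the largest
component of $G_t$. Given $\beta>0$, we call $t$ \emph{exceptional} if
$|L_n(t)|>\beta n^{2/3}\log^{1/3}n$.

\begin{theorem}\label{thm:main}
As $n\to\infty$,
\[
\P\left(\frac{\sup_{t\in[0,1]}|L_n(t)|}{n^{2/3}\log^{1/3}n}>\beta\right)
\longrightarrow
\begin{cases}
1&\text{if }\beta<2/3^{1/3},\\
0&\text{if }\beta>2/3^{1/3}.
\end{cases}
\]
\end{theorem}

Roberts and \c{S}eng\"ul \cite{RS} proved this with the first case restricted to
$\beta<2/3^{2/3}$. The sharp form is due to Bhamidi, Budhiraja and Ray \cite{BBR}
and, independently, to Fernley, Kolesnik and Roberts \cite{FKR}. Our contribution
is a simpler proof, which occupies Sections \ref{sec:witness}--\ref{sec:upper}.

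\subsection{Further discussion around Theorem \ref{thm:main}}

In the arXiv version of \cite{RS}, the limit $0$ is asserted also for
$\beta=2/3^{1/3}$. The union bound given there does not cover this value: it
contains a factor $\exp(\frac12\beta^2\log^{2/3}n)$ that is no longer offset by a
power of $n$. Both \cite{BBR} and \cite{FKR} quote the theorem with a strict
inequality. In fact the assertion is false at this one value.

\begin{proposition}\label{prop:boundary}
If $\beta=2/3^{1/3}$, then the probability in Theorem \ref{thm:main} tends to $1$.
\end{proposition}

Theorem \ref{thm:main} therefore contains every valid case of
\cite[Theorem 1.1]{RS}. We prove Proposition \ref{prop:boundary} in Section
\ref{sec:boundary}. Nothing from that section is used for Theorem \ref{thm:main}.

\subsection{Background}

The process $(G_t)$ is dynamical percolation, in the sense of H\"aggstr\"om, Peres
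and Steif \cite{HPS}, on the complete graph. The proof in \cite{RS} bounds the
second moment of the time spent with a large component. It combines Fourier
analysis, an extension of the revealment theorem of Schramm and Steif \cite{SS},
estimates for pivotal edges, and a path count for nearby times.

Lubetzky and Peled \cite{LP} later identified $n^{-1/3}$ as the time scale on which
component sizes decorrelate, by conditioning on a subcritical graph common to two
times. Both proofs of the sharp constant build on this. They use concentration of
the second and third moments of the subcritical component sizes, contract the
components to weighted vertices, and prove a moderate deviation bound for the
resulting inhomogeneous graph, uniformly in the weights. In \cite{BBR} that bound
comes from a variational formula and feeds into a hitting estimate. The shorter
proof in \cite{FKR} tilts an exploration process and then reweights the occupation
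measure.

Our proof of Theorem \ref{thm:main} needs no Fourier analysis, exploration process,
subcritical estimates or inhomogeneous graphs. It uses the inequalities of Harris
\cite{Harris}, van den Berg and Kesten (BK) \cite{BK} and Chernoff, and the tail of
$|L_n|$ in the static graph \cite{Pittel,Roberts}. All three earlier proofs also
quote this tail, though \cite{BBR,FKR} need it only to rule out exceptional times.

Several ingredients are borrowed. The occupation time in Section \ref{sec:lower}
and the union bound in Section \ref{sec:upper} follow \cite{RS}. Conditioning on a
witness and applying Harris's inequality, as in \eqref{eq:once} below, comes from
the work of Lubetzky and Steif \cite{LS} on strong noise sensitivity. Exponential
moments of overlaps are the usual tool for showing that a planted subgraph cannot
be detected; see \cite{MST} for planted paths. The ghost vertex is a standard
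device in percolation \cite{AB}, and our change of edge probability is a static
relative of the tilt in \cite{FKR}.

\subsection{Proof ideas for Theorem \ref{thm:main}}

A fixed time is exceptional with probability $n^{-\beta^3/8+o(1)}$. The task is to
show that this rare event decorrelates in time $n^{-1/3+o(1)}$.

Suppose that an increasing event is always certified by a subgraph, its
\emph{witness}. By Harris's inequality, conditioning on the event helps no more
than planting a witness. If the witness is small enough, the graph soon forgets
that it was planted. A spanning tree of the large component is too big for this,
since its $n^{2/3}$ edges would show in the total edge count. So we mark vertices
at random, with a density chosen so that a large component receives about
$\log^4n$ marks, and take as witness the tree that joins these marks. This tree has
only $n^{1/3+o(1)}$ edges, and its branch points are far apart. Section
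\ref{sec:witness} shows that such trees are forgotten in time $n^{-1/3+o(1)}$, and
Section \ref{sec:static} shows that large components contain them.

Throughout, $\beta>0$ is fixed, $n$ is large, and constants may depend on $\beta$.
We put
\[
N=\lfloor\beta n^{2/3}\log^{1/3}n\rfloor+1,\qquad A=N/n^{2/3},
\]
so that $t$ is exceptional when $|L_n(t)|\ge N$, and $e^{-A^3/8}\sim n^{-\beta^3/8}$.

\section{Witnesses for increasing functions}\label{sec:witness}

\subsection{A correlation inequality}

We write $\|T\|$ for the number of edges of a graph $T$. Let $\T$ be a family of
subgraphs of the complete graph on $\{1,\dots,n\}$. A function $f$ on graphs is
\emph{witnessed by $\T$} if it is a convex combination of indicators of events of
the form $\{G\text{ contains one of }T_1,\dots,T_k\}$, with $k\ge0$ and $T_i\in\T$.
It is \emph{symmetric} if it is invariant under relabelling the vertices. Let $\pi$
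be a uniformly random permutation of the vertices.

\begin{lemma}\label{lem:corr}
If $f$ is symmetric and witnessed by $\T$, then for every $t$,
\[
\E[f(G_0)f(G_t)]\le\E[f(G_0)]^2\,
\max_{T,T'\in\T}\E\big[(1+ne^{-t})^{\|\pi T\cap T'\|}\big].
\]
\end{lemma}

\begin{proof}
We first claim that for every increasing function $g\ge0$,
\begin{equation}\label{eq:once}
\E[f(G_0)g(G_t)]\le\E[f(G_0)]\,\max_{T\in\T}\E[g(G_t)\mid T\subset G_0].
\end{equation}
By linearity we may take $f$ to be the indicator of containing one of
$T_1,\dots,T_k$. Let $F_i$ be the event that $G_0$ contains $T_i$ but no earlier
member of the list. Given $T_i\subset G_0$, the other edges of $G_0$ are
independent, $F_i$ is decreasing in them, and $\E[g(G_t)\mid G_0]$ is increasing in
them. Harris's inequality gives
$\E[g(G_t);F_i]\le\P(F_i)\,\E[g(G_t)\mid T_i\subset G_0]$, and summing over $i$
proves \eqref{eq:once}.

Now fix $T\in\T$ and let $g_T(G)=n^{\|T\|}\P(\pi T\subset G)$. By the symmetry of
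$f$, then reversibility, then \eqref{eq:once},
\begin{align*}
\E[f(G_t)\mid T\subset G_0]&=\E[g_T(G_0)f(G_t)]=\E[f(G_0)g_T(G_t)]\\
&\le\E[f(G_0)]\,\max_{T'\in\T}\E[g_T(G_t)\mid T'\subset G_0].
\end{align*}
Given $T'\subset G_0$, the edges of $G_t$ are independent. Those of $T'$ have
probability at most $(1+ne^{-t})/n$, and the rest have probability $1/n$. So the
last conditional expectation is at most $\E[(1+ne^{-t})^{\|\pi T\cap T'\|}]$.
Substitute this into \eqref{eq:once} with $g=f$.
\end{proof}

\subsection{Thin trees}

Set
\[
r=\lceil\log^4n\rceil,\qquad \ell=n^{1/3}\log^5n,\qquad
D=n^{1/3}\log^{-9}n,\qquad \tau=n^{-1/3}\log^{19}n.
\]
Call a tree \emph{thin} if it has at most $\ell$ vertices and at most $r$ leaves,
and each of its subtrees with four or more leaves has at least $D$ edges.

\begin{lemma}\label{lem:overlap}
Uniformly over thin trees $T,T'$ and $t\ge\tau$,
\[
\E\big[(1+ne^{-t})^{\|\pi T\cap T'\|}\big]\le1+o(1).
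\]
\end{lemma}

\begin{proof}
The expectation equals $\sum_F(ne^{-t})^{\|F\|}\P(\pi F\subset T')$, where $F$ runs
over sets of edges of $T$. For a subtree $S$ of $T$ with at least one edge, let
$a(S)$ be the number of embeddings of $S$ in $T'$. Then
$\P(\pi F\subset T')\le\prod_S a(S)/(n-\ell)^{\|S\|+1}$, where the product is over
the components of $F$. Since $ne^{-t}/(n-\ell)\le e^{-\tau/2}$, the expectation is
at most
\[
\prod_{S}\Big(1+\frac2n\,a(S)e^{-\tau\|S\|/2}\Big)\le e^{2W/n},
\qquad\text{where}\quad W=\sum_{S}a(S)e^{-\tau\|S\|/2}
\]
and $S$ now runs over all such subtrees. We split $W$ by the number of leaves
of $S$.

\emph{Two leaves.} In a thin tree, a directed path of given length is determined by
its first vertex and a leaf towards which it heads. So for each length there are at
most $\ell r$ choices of $S$, and $a(S)\le\ell r$. Summing over the length gives at
most $(\ell r)^2(2/\tau)$.

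\emph{Three leaves.} A tripod with given leg lengths is determined by three leaves
towards which its legs head. So for each triple of lengths there are at most $r^3$
choices of $S$, and $a(S)\le r^3$. The total is at most $r^6(2/\tau)^3$.

\emph{Four or more leaves.} Here $\|S\|\ge D$. The subtree and its embedding are
determined by its leaves, of which there are at most $r$, and their images. The
total is at most $\ell^{2r}e^{-\tau D/2}$.

The three bounds are $O(n/\log n)$, $O(n/\log^{33}n)$ and $o(1)$ respectively, so
$W=o(n)$.
\end{proof}

\section{Component sizes of Erd\H{o}s--R\'enyi graphs}\label{sec:static}

Let $\mathbf P_p$ and $\mathbf E_p$ refer to $\ER(n,p)$, and write
$\Phi_\lambda(x)=x(x-2\lambda)^2/8$. The following is a special case of
\cite[Theorem 1(b)]{Roberts}, which extends work of Pittel \cite{Pittel}.

\begin{proposition}\label{prop:tail}
Let $p=n^{-1}+\lambda n^{-4/3}$, where $|\lambda|\le1$ may depend on $n$. If
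$x\to\infty$ and $x=O(\log^{1/3}n)$, then
\[
\mathbf P_p(|L_n|\ge xn^{2/3})\asymp x^{-3/2}e^{-\Phi_\lambda(x)}.
\]
\end{proposition}

We use Chernoff's bound in the following form: if $X$ is binomial with mean
$\mu\le j$, then
\begin{equation}\label{eq:chernoff}
\P(X\ge j)\le\exp\big(-(j-\mu)^2/(2j)\big).
\end{equation}

Let $N^+=\lceil(1+1/\log n)N\rceil$, and mark each vertex independently with
probability $h=r/N^+$. For a fixed graph $G$, define
\[
f(G)=\P(G\text{ contains a thin tree with at least $r$ marked vertices}),
\]
where only the marks are random. This function is symmetric and is witnessed by the
thin trees. It will stand in for the indicator of $\{|L_n|\ge N\}$.

\begin{lemma}\label{lem:f}
\textup{(a)} If every component of $G$ has fewer than $N$ vertices, then
$f(G)\le n^{-2}$.

\textup{(b)} There is a constant $c>0$ such that
$\mathbf E_{1/n}[f]\ge c\,n^{-\beta^3/8}\log^{-1/2}n$.
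\end{lemma}

\begin{proof}
(a) The mean number of marks in each component is at most $r-r/(1+\log n)$. By
\eqref{eq:chernoff}, $f(G)\le n\exp(-r/(2(1+\log n)^2))\le n^{-2}$.

(b) By Proposition \ref{prop:tail}, $\mathbf P_{1/n}(|L_n|\ge N^+)$ has order
$n^{-\beta^3/8}\log^{-1/2}n$. A set of $N^+$ vertices receives at least $r$ marks
with probability at least $1/2$, because a binomial law with integer mean has that
mean as a median. Call a component \emph{bad} if it has at least $N$ vertices and
at least $r$ marks, but contains no thin tree with $r$ marks. Let $B$ be the number
of bad components. It suffices to prove that
\begin{equation}\label{eq:bad}
\mathbf E_{1/n}[B]=O\big(e^{-A^3/8}/\log n\big).
\end{equation}

We extract the exponential factor by changing the edge probability to
$q=(1+\eps)/n$, where $\eps=N/(2n)$. A connected graph $\Gamma$ on $j\ge N$ of the
vertices is a component when its edges, of which there are at least $j-1$, are
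present and at most $jn-j^2/2$ other edges are absent. Hence
\begin{align*}
\log\frac{\mathbf P_{1/n}(\Gamma\text{ is a component})}
{\mathbf P_{q}(\Gamma\text{ is a component})}
&\le-(j-1)\log(1+\eps)+\Big(jn-\frac{j^2}2\Big)\frac{\eps}{n-1-\eps}\\
&\le\frac{j\eps^2}{2}-\frac{j^2\eps}{2n}+O(\eps)\le-\frac{A^3}{8}+O(\eps).
\end{align*}
Whether a component is bad depends only on that component and its marks, so
$\mathbf E_{1/n}[B]\le2e^{-A^3/8}\mathbf E_q[B]$. It remains to show that
$\mathbf E_q[B]=O(1/\log n)$.

In $\ER(n,q)$, join all marked vertices to an extra \emph{ghost} vertex. Let
$\theta$ be the probability that vertex $1$ is connected to the ghost. This fails
exactly when $1$ is unmarked and none of its neighbours reaches the ghost while
avoiding $1$. By Harris's inequality, $1-\theta\ge(1-h)(1-q\theta)^{n-1}$. Taking
logarithms gives $\theta+\theta^2/2\le2h+(1+2\eps)\theta$, and so
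\[
\theta\le4\eps+2\sqrt h\le n^{-1/3}\log^2n .
\]

In a bad component, choose $r$ marked vertices and a minimal tree $T$ containing
them. Every leaf of $T$ is marked and $T$ is not thin, which leaves two cases.
\begin{itemize}
\item $T$ has more than $\ell$ vertices. Each of them has two edge-disjoint paths
to the ghost. By the BK inequality, the expected number of vertices with this
property is at most $n\theta^2$. So the expected number of such components is at
most $n\theta^2/\ell\le1/\log n$.
\item $T$ has a subtree with four leaves and fewer than $D$ edges. The path between
the branch points of this subtree (possibly a single vertex) has length less than
$D$. From each of its ends there are two paths to the ghost, and all five paths are
edge-disjoint. By the BK inequality, the expected number of such short paths is at
most $\sum_{0\le i<D}n^{i+1}q^i\theta^4$. Since $\eps D\to0$, this is
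$O(nD\theta^4)=O(1/\log n)$.
\end{itemize}
This proves \eqref{eq:bad}.
\end{proof}

\section{Exceptional times exist for
\texorpdfstring{$\beta<2/3^{1/3}$}{small beta}}\label{sec:lower}

Suppose that $\beta^3\le8/3$. Let $Z=\int_0^1f(G_t)\,dt$ and
$m=\E[Z]=\mathbf E_{1/n}[f]$. If no time is exceptional, then $Z\le n^{-2}\le m/2$
by Lemma \ref{lem:f}. Lemmas \ref{lem:corr} and \ref{lem:overlap} give
$\E[f(G_0)f(G_t)]\le(1+o(1))m^2$ uniformly for $t\ge\tau$. So by Chebyshev's
inequality,
\begin{equation}\label{eq:second}
\P(\text{no time is exceptional})\le\frac{4\Var Z}{m^2}
\le\frac{8}{m^2}\int_0^\tau\E[f(G_0)f(G_t)]\,dt+o(1).
\end{equation}
Since $f\le1$, the first term on the right is at most $8\tau/m$. By Lemma
\ref{lem:f}(b) this is at most $n^{\beta^3/8-1/3+o(1)}$, which tends to $0$ when
$\beta^3<8/3$.

\section{No exceptional times when
\texorpdfstring{$\beta>2/3^{1/3}$}{beta is large}}\label{sec:upper}

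Cover $[0,1]$ by $\lceil n^{1/3}\rceil$ intervals of length at most $n^{-1/3}$. The
edges that appear at some time in a given interval form an Erd\H{o}s--R\'enyi graph
with edge probability at most $n^{-1}+n^{-4/3}$. By Proposition \ref{prop:tail}
with $\lambda=1$, this graph has a component with at least $N$ vertices with
probability at most $n^{-\beta^3/8+o(1)}$. Hence an exceptional time exists with
probability at most $n^{1/3-\beta^3/8+o(1)}$, which tends to $0$ when
$\beta^3>8/3$. The proof of Theorem \ref{thm:main} is complete. \qed

\section{Proving the boundary case}\label{sec:boundary}

We turn to Proposition \ref{prop:boundary}. Now $\beta^3=8/3$, so that
$e^{-A^3/8}\sim n^{-1/3}$ and $A^{-3/2}n^{-1/3}=O(m)$. The bound $8\tau/m$ is too
large by a power of $\log n$. To repair it we show that a large component rarely
survives for a time $s$ with $s=o(m)$. Put
\[
\sigma=A^{-7/4},\qquad\xi=A^{-15/8},\qquad\delta=\sigma n^{-1/3},\qquad
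s=-\log(1-\delta).
\]
A quantity is \emph{negligible} if it is $O(\exp(-A^c))$ for some $c>0$. It stays
negligible when multiplied by any power of $\log n$. The \emph{mass} of a set of
vertices is its size divided by $n^{2/3}$.

We need one more static estimate, from \cite[Propositions 4 and 8]{Roberts}. For
$|\lambda|\le1$ and $0<x\le2A$, the expected number of components of mass exactly
$x$ in $\ER(n,n^{-1}+\lambda n^{-4/3})$ is
\begin{equation}\label{eq:local}
O\big(n^{-2/3}(x^{1/2}+x^{-5/2})e^{-\Phi_\lambda(x)}\big).
\end{equation}
As in \cite[Observation 2.1]{LP}, we write $(G_0,G_s)=(H\cup K,H\cup K')$, where
$H,K,K'$ are independent, $H$ is $\ER(n,(1-\delta)/(n-\delta))$, and $K,K'$ are
$\ER(n,\delta/n)$. Indeed, in both descriptions an edge is absent from either given
graph with probability $1-1/n$, and from both with probability
$(1-1/n)(1-\delta/n)$. The graph $H$ has $\lambda=-\sigma+O(1/n)$.

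\begin{lemma}\label{lem:growth}
Let $S$ be a set of mass $x\le2A$. Suppose that edges are present independently,
with probability $\delta/n$ between $S$ and $S^c$ and probability $1/n$ within
$S^c$. Let $Y$ be the mass of the set of vertices in $S^c$ that are connected to
$S$. For $\sigma\le y\le A$,
\[
\P(Y\ge y)\le2\exp\Big(-\frac{(x(y-\sigma)+y^2/2)^2}{2y}\Big).
\]
\end{lemma}

\begin{proof}
Let $j=\lceil yn^{2/3}\rceil$. Search outwards from $S$, testing first the edges
that leave $S$ and then, one vertex at a time, the edges from up to $j$ of the
vertices found to those not yet found. If $Y\ge y$, at least $j$ vertices are
found. The number found is dominated by a binomial variable with mean
\[
(n-|S|)\big(1-(1-\delta/n)^{|S|}(1-1/n)^j\big)
=j-n^{1/3}\big(x(y-\sigma)+y^2/2\big)+O(A^3).
\]
Now apply \eqref{eq:chernoff}.
\end{proof}

Call the components of $H$ \emph{pieces}. A piece is \emph{small} if its mass is
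less than $\xi$, and \emph{large} if its mass lies in $[A-3\sigma,A-5\sigma/4]$. A
component of $G_0$ is \emph{regular} if its mass lies in $[A,A+\sigma]$ and each of
its pieces is small or large.

\begin{lemma}\label{lem:regular}
The probability that $G_0$ has a component of mass at least $A$ that is not regular
is $n^{-1/3}$ times a negligible quantity.
\end{lemma}

\begin{proof}
We have $\Phi_0(A+\sigma)\ge A^3/8+3\sigma A^2/8$ and
$\Phi_{-\sigma}(A-5\sigma/4)=A^3/8+\sigma A^2/32+o(1)$, where $\sigma A^2=A^{1/4}$.
So Proposition \ref{prop:tail} disposes of components of mass greater than
$A+\sigma$ and pieces of mass greater than $A-5\sigma/4$.

It remains to consider pieces of mass $x\in[\xi,A-3\sigma]$ that lie in a component
of mass at least $A$. Given that $S$ is such a piece of $H$, with no conditioning
on its component in $G_0$, Lemma \ref{lem:growth} applies to $G_0$ with $y=A-x$.
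We multiply its bound by \eqref{eq:local}. The two exponents add up to
\[
\Phi_{-\sigma}(x)+\frac{(x(y-\sigma)+y^2/2)^2}{2y}
=\frac{A^3}8+\frac{Axy}{8}\Big(1-\frac{2\sigma}y\Big)^2
\ge\frac{A^3}8+\frac{A^{1/8}}{144},
\]
where we used $y\ge3\sigma$ and $xy\ge\xi A/2$. Summing over the at most $N$
possible values of $x$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:short}
The quantity $n^{1/3}\,\P(|L_n(0)|\ge N,\ |L_n(s)|\ge N)$ is negligible.
\end{lemma}

\begin{proof}
By \eqref{eq:local}, the expected number of regular components is at most
$A^{O(1)}n^{-1/3}$. Condition on a set $C$ being a regular component of $G_0$ and
on the edges of $H$ inside $C$. By Lemma \ref{lem:regular}, it suffices to show
that $|L_n(s)|\ge N$ has negligible conditional probability, uniformly in this
conditioning.

The conditioning affects neither $K'$ nor the edges of $H$ within $C^c$, and no
edge of $H$ leaves $C$. So the probability that $G_s$ has a component of size at
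least $N$ disjoint from $C$ is negligible by Proposition \ref{prop:tail}. Also,
Lemma \ref{lem:growth} applies to $G_s$ with $S=C$, and shows that
$\P(Y\ge1.1\sigma)\le2e^{-\sigma A^2/220}$ is negligible. When $Y<1.1\sigma$, a
component of $G_s$ of size at least $N$ that meets $C$ contains at least half of
$C$. By Markov's inequality, it is enough to give a negligible bound, uniform in
$v\in C$, for the event
\[
\mathcal E_v=\{Y<1.1\sigma\text{ and the component of $v$ in $G_s$ has at least
$N$ vertices}\}.
\]

Let $R$ be the union of the small pieces of $C$, and let $\rho$ be its mass. Either
$R=C$, or $C$ has exactly one large piece and $\sigma\le\rho\le4\sigma$. Search
$G_s$ from $v$, testing one pair consisting of a found and an unfound vertex at a
time, and stop when $N$ vertices have been found or no such pair is left. On
$\mathcal E_v$, the vertices found in $R$ have mass at least $A-1.1\sigma$ in the
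first case and at least $1.25\sigma-1.1\sigma$ in the second. Both amounts exceed
$\rho/40$. So the search enters at least $j=\rho/(40\xi)-1$ small pieces not
containing $v$, and it first enters each of them along an edge of $K'$.

The search tests at most $N|R|$ pairs whose unfound vertex lies in $R$. The number
of these that belong to $K'$ is therefore dominated by a binomial variable with
mean $N|R|\delta/n=A\sigma\rho$. This mean is at most $j/2$, and
$j\ge A^{1/8}/40-1$. By \eqref{eq:chernoff}, $\P(\mathcal E_v)\le e^{-j/8}$, which
is negligible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:boundary}]
By reversibility, $\E[f(G_0)f(G_t)]$ is non-increasing in $t$. Together with Lemma
\ref{lem:f}(a), this gives
\[
\int_0^\tau\E[f(G_0)f(G_t)]\,dt
\le sm+\tau\big(\P(|L_n(0)|\ge N,\ |L_n(s)|\ge N)+3n^{-2}\big).
\]
The first term is $o(m^2)$ because $s/m=O(A^{-1/4})$. The second is $o(m^2)$ by
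Lemma \ref{lem:short}, because $\tau n^{-1/3}/m^2=O(\log^{20}n)$. So the right side
of \eqref{eq:second} tends to $0$.
\end{proof}

\end{document}
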